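\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,url}

\newtheorem{statement}{Statement}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Slightly Larger Turing Machine That Outruns the Busy Beaver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson has conjectured that the Busy Beaver function satisfies $BB(n+1)>2^{BB(n)}$ for all large $n$. Can a single state really be worth an exponential? The best published bound that we know needs on the order of $n/\log n$ additional states. In this paper, we prove the conjectured inequality for textbook multitape Turing machines, whose tapes have a left end. It holds for two tapes and any sufficiently large fixed alphabet, and for two symbols and any sufficiently large fixed number of tapes. More generally, for every computable $f$ there is a constant $c$ such that, with $k$ tapes and $m$ symbols, $\lceil c/m^{k-1}\rceil$ additional states suffice to exceed $f(BB(n))$ for all large $n$. For one such tape and two symbols, this is a constant number of states. For Rad\'o's two-way infinite tape we obtain similar bounds only under conditions on the winning machine, and the conjecture in that model remains open.
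\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Yedidia and Aaronson~\cite{ya} built a 7,910-state Turing machine whose behavior is independent of ZFC, and their bound has since been brought below 150 states~\cite{wiki}. They asked whether independence might set in at ten states, or even six. The question is plausible because of a widely held belief about how much a state is worth. Each new state seems to carry the Busy Beaver function to an entirely new scale.

Very little of this belief has been proved. Suppose $M$ is the longest-running halting machine with $n$ states, and we want a slightly larger machine that runs exponentially longer. In an ordinary programming language we would put $M$ in quotation marks, hand it to an interpreter that counts its steps, and exponentiate the count. But a Turing machine has no quotation marks. Writing a description of $M$ on the tape costs states for every part of $M$, and the known encodings lose a number of states that grows with $n$.

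We could instead let $M$ run, and inspect the tape after it halts. But $M$ may have erased its work. It may also have left the work behind a long stretch of blanks, which we cannot tell apart from unused tape. Nor can we keep a step counter on the tape, since $M$ might walk into it.

In this paper we get around these difficulties by never describing $M$, and by keeping no information from one step of $M$ to the next.

\subsection{Turing Machines}

Since we are counting individual states, the model matters. We use two models.

The \emph{one-way model} is the one in Sipser's textbook~\cite{sipser}. A machine has $k\ge1$ tapes with cells numbered $0,1,2,\dots$, and alphabet $\Gamma=\{0,\dots,m-1\}$, where $m\ge2$ and $0$ is the blank. Its transition function is
$$\delta:Q\times\Gamma^k\to(Q\cup\{\mathrm{HALT}\})\times\Gamma^k\times D^k .$$
Here $D=\{L,R\}$ if $k=1$. If $k\ge2$, then $D=\{L,R,S\}$, where $S$ leaves a head in place. A head that is told to move left from cell $0$ stays on cell $0$. The machine starts with blank tapes and all heads on cell $0$.

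\emph{Rad\'o's model}~\cite{rado}, which is used in~\cite{ya}, has the two symbols $0$ and $1$, the moves $L$ and $R$, and one initially blank tape that is infinite in both directions.

In both models the number of states is $|Q|$. A \emph{transition} is one entry of the table $\delta$. We say that a cell is \emph{scanned} when a transition is executed with a head on that cell.

\subsection{The Busy Beaver Function}

Let $BB_{k,m}(n)$ be the largest number of steps taken by a halting $n$-state machine in the one-way model with $k$ tapes and $m$ symbols. Let $BB(n)$ be the same quantity in Rad\'o's model. A machine attaining the maximum is an $n$-state \emph{Busy Beaver}. By Rad\'o's argument, each of these functions eventually exceeds every computable function of $n$.

The belief described above is Conjecture 13 of Aaronson's survey~\cite{frontier}:

\begin{statement}\label{conj}
For all sufficiently large $n$, \ $BB(n+1)>2^{BB(n)}$.
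\end{statement}

We prove this inequality for $BB_{k,m}$ whenever $m^{k-1}$ exceeds an absolute constant. For every $k$ and $m$, including one tape and two symbols, we prove it with $n+1$ replaced by $n$ plus a constant. The same results hold with any computable function in place of the exponential, with constants depending on that function.

We do not prove Statement~\ref{conj} itself, which concerns Rad\'o's model. There we show that a Busy Beaver can resist our method only if it travels enormously far in both directions and also keeps very long blank gaps close behind the edges of its visited tape.

\subsection{Parsimony}

Our state counts rest on three ideas.

The first is the \emph{detour}. We choose one transition of $M$. Every time $M$ is about to execute it, a fixed subroutine takes over, wastes as much time as it can, and puts everything back. The subroutine does not know whether it has been called at an important moment, and it does not need to know. All its calls are harmless, and it is enough that one of them be very slow.

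The second is the \emph{bubble}. This is a workspace made of blank cells, which can travel through $M$'s data without damaging it. It lets the detour measure the tape using a number of states that depends neither on $M$ nor on the alphabet.

The third is to use idle heads as a \emph{register}. The chosen transition is about to overwrite the cells under all the heads. While the detour works on one tape, the scanned cells of the other tapes are therefore free, and they can hold the detour's state.

\subsection{Implementation Overview}

Sections~\ref{sec:oneway} and~\ref{sec:twoway} state our results and reduce them to three lemmas about detours. Section~\ref{sec:bubble} introduces a small language for writing detours. Section~\ref{sec:compile} compiles that language to Turing machines and gives the three programs.

\section{Related Work}

For Rad\'o's model, Aaronson's survey~\cite{frontier} records the bound $BB(n+1)\ge BB(n)+3$. It also gives an observation of Bruce Smith, that two additional states increase $BB(n)$ by a factor of $1+\Omega(1/n)$. Smith's method inserts idle steps into a frequently used part of the machine, and it is the closest ancestor of our detours. His delay is short and happens many times. Ours may be long only once, but its length is a prescribed computable function of the space that $M$ uses.

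Ben-Amram, Julstrom and Zwick~\cite{bjz} compared several Busy Beaver functions by simulations that multiply the number of states by a constant. Ben-Amram and Petersen~\cite{bp} reduced the cost to $n+o(n)$ states with a self-interpreting machine. Their method gives $BB(n+O(n/\log n))>f(BB(n))$ for every computable $f$ (see~\cite{frontier}), and it is the origin of the introspective encoding in~\cite{ya}. Their construction can also print a number as large as $BB(n)$, which ours cannot.

Busy Beavers on a one-way tape were studied by Walsh~\cite{walsh}. We know of no earlier proof of the inequality in Statement~\ref{conj} for Turing machines with any fixed number of tapes and symbols.

The smaller ingredients are classical. Trading states for tape symbols, and passing a symbol to a neighboring cell one unit at a time, go back to Shannon~\cite{shannon}. Hooper~\cite{hooper} showed that a multitape machine can be universal with a single state. Borrowing memory that must later be restored is the theme of catalytic computation~\cite{catalytic}.

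\section{A Turing Machine that Outruns the Busy Beaver with One More State}\label{sec:oneway}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every computable $f:\mathbb N\to\mathbb N$ there is a constant $c$ with the following property. For all $k\ge1$ and $m\ge2$, and all $n$ sufficiently large in terms of $f$, $k$ and $m$,
$$BB_{k,m}\!\left(n+\left\lceil \frac{c}{m^{k-1}}\right\rceil\right)>f\big(BB_{k,m}(n)\big).$$
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $c$ for which the following hold.
\begin{enumerate}
\item If $m^{k-1}\ge c$, then $BB_{k,m}(n+1)>2^{BB_{k,m}(n)}$ for all large $n$.
\item For every $k$ and $m$, every sufficiently late block of $c$ consecutive integers contains an $n$ with $BB_{k,m}(n+1)>2^{BB_{k,m}(n)}$.
\item Suppose that ZFC proves no false $\Sigma_1$ sentence. If $m^{k-1}\ge c$, then for every computable $f$ that ZFC proves total, $BB_{k,m}(n+1)>f(BB_{k,m}(n))$ for all large $n$.
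\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, apply Theorem~\ref{thm:main} to $f(x)=2^x$.

For the second, let $f(x)$ be the result of applying $t\mapsto2^t$ to $x$ a total of $x$ times, and let $c$ be its constant. Suppose the inequality fails at $n,n+1,\dots,n+c-1$, where $BB_{k,m}(n)\ge c$. Then $BB_{k,m}(n+c)\le f(BB_{k,m}(n))$, which is impossible for large $n$.

For the third, enumerate the programs $\varphi_0,\varphi_1,\dots$ that ZFC proves total. By the hypothesis they really are total. So $f(x)=\max_{i\le x}\varphi_i(x)$ is computable, and it eventually bounds each of them.

The largest of the three constants works for all three parts.
\end{proof}

\subsection{Detours}

A \emph{detour} is a one-tape machine, with moves $L$ and $R$, that has a start state and a different final state. Suppose it is started on some tape with its head on cell $p$. We say that it \emph{returns} if it reaches the final state with its head on cell $p$ and the tape exactly as it found it.

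\begin{lemma}\label{lem:oneway}
For every computable $g$ there is a constant $c$ such that, for every $m\ge2$, there is an $m$-symbol detour with at most $c$ states that behaves as follows on a one-way tape.
\begin{enumerate}
\item It returns, whatever the tape and the starting cell $p$ may be.
\item If the tape is blank from cell $p$ on, it takes at least $g(p)$ steps.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:prog1}.

\subsection{Implementation Methods}\label{sec:attach}

Let $E$ be a detour with at most $c$ states. Let $M$ be a machine with $k$ tapes and the same alphabet, and let $e=(q,a_1,\dots,a_k)$ be one of its transitions. We \emph{attach} $E$ to $e$ as follows.

If $k=1$, we add the states of $E$ to $M$. The entry for $(q,a_1)$ is changed to do what the start state of $E$ does on $a_1$. The final state of $E$, on reading $a_1$, does what $e$ used to do.

If $k\ge2$, we add a set $U$ of $\lceil c/m^{k-1}\rceil$ new states. We give the states of $E$ distinct \emph{codes} in $U\times\Gamma^{k-1}$. A code is stored in the machine's current state together with the cells under heads $2,\dots,k$. There are three kinds of new transitions.
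\begin{enumerate}
\item The entry $e$ is changed to store the code of $E$'s start state. It leaves tape $1$ unchanged and moves no head.
\item Suppose the stored code is that of a non-final state of $E$. The machine performs one step of $E$ on tape $1$ and stores the code of $E$'s next state. Heads $2,\dots,k$ stay in place.
\item Suppose the stored code is that of the final state. The machine writes the $k$ symbols, makes the $k$ moves, and enters the state that $e$ originally prescribed.
\end{enumerate}
The third kind of transition overwrites all $k$ scanned cells, so no trace of the code remains. Entries of the table that we have not specified are never used.

In both cases, if $E$ returns, the new machine arrives at exactly the configuration that $M$ would have reached by executing $e$. Suppose that $M$ halts, and that $E$ returns each time $M$ uses $e$. By induction on $M$'s steps, the new machine follows $M$'s entire computation, with detours inserted, and then halts. This is true even if $e$ is the halting transition.

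\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the nondecreasing computable function
\begin{equation}\label{eq:g}
g(x)=1+\max\{f(t):t\le 2^{2^x}\},
\end{equation}
and take $c$ from Lemma~\ref{lem:oneway}. This constant depends only on $f$.

Fix $k$ and $m$. Let $M$ be an $n$-state Busy Beaver, and let $T=BB_{k,m}(n)$. Let $s$ be the largest number of a cell that any of its heads scans. After renumbering the tapes, we may assume that head $1$ scans cell $s$. A halting computation never repeats a configuration, so
$$T\le n\big((s+1)m^{s+1}\big)^k .$$
Since $BB_{k,m}$ outgrows every computable function, this forces $s>n$ for all large $n$. The same inequality then gives $T\le 2^{2^s}$ for all large $n$. Hence $g(s)>f(T)$.

Let $e$ be the transition that $M$ executes when head $1$ scans cell $s$ for the first time. Attach the detour of Lemma~\ref{lem:oneway} to $e$. The detour always returns, so the new machine halts. At the first visit to cell $s$, tape $1$ is blank from cell $s$ on. That call alone therefore takes at least $g(s)>f(T)$ steps. The new machine has at most $n+\lceil c/m^{k-1}\rceil$ states, and we can pad it with unused states if necessary.
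\end{proof}

\section{A Turing Machine that Outruns the Busy Beaver on a Two-Way Tape}\label{sec:twoway}

In Rad\'o's model there is no left end from which to measure. We can try to supply one by writing a \emph{landmark}, a single $1$ in a cell that the Busy Beaver never reaches.

Let $W(j)$ be the largest $W$ such that some $j$-state machine halts with exactly one $1$ on its tape and its head $W$ cells to the right of that $1$. Then $W(1)=1$, and by Rad\'o's argument $W$ eventually exceeds every computable function. Logarithms below are to base $2$.

\begin{theorem}\label{thm:twoway}
For every computable $f$ there is a constant $c$ such that the following hold for all large $n$. Let $M$ be an $n$-state Busy Beaver in Rad\'o's model.
\begin{enumerate}
\item[(a)] Let $j\ge1$. Suppose that on at least one side of its starting cell, $M$ scans no cell at distance $W(j)$ or more. Then $BB(n+j+c)>f(BB(n))$.
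\item[(b)] Suppose that at some moment $M$ scans a cell for the first time, and that for no $d$ with $1\le d\le\log\log BB(n)$ are the cells $d,d+1,\dots,d+f(d)$ places behind the head all blank. Then $BB(n+c)>f(BB(n))$.
\end{enumerate}
\end{theorem}

Here ``behind'' means on the side of the cells already visited. Part (a) puts no restriction on what $M$ writes. It applies, for example, if $M$'s reach on one side is bounded by a computable function of $n$. In that case $j$ can be taken to grow more slowly than any unbounded nondecreasing computable function.

\subsection{Detours}

A landmark is weaker than the end of a tape, because it looks like any other $1$. The detour cannot tell when it has reached the landmark. All it knows is that the \emph{first} stretch of blanks on its left is finite. It turns out that this is enough.

\begin{lemma}\label{lem:landmark}
There is an absolute constant $B\ge2$ such that for every computable $h$ there is a two-symbol detour that behaves as follows. Start it on cell $p$ of a two-way tape with finitely many $1$'s, at least one of which is to the left of $p$. Let $\gamma$ be the number of consecutive blanks immediately to the left of $p$. Let $\ell$ be the least positive integer such that cell $p-\ell$ holds a $1$ and the $h(2\ell)$ cells immediately to its left are blank.
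\begin{enumerate}
\item The detour returns.
\item If $\gamma\ge3B$ and the tape is blank from cell $p+\lfloor\gamma/B\rfloor-2$ on, it takes at least $h(2\ell)$ steps.
\end{enumerate}
\end{lemma}

The number $\ell$ exists because the leftmost $1$ on the tape qualifies. For part (b) we need no landmark.

\begin{lemma}\label{lem:dense}
For all computable $f$ and $g$ there is a two-symbol detour that behaves as follows. Start it on cell $p$ of a two-way tape with finitely many $1$'s. Let $d$ be the least positive integer such that cells $p-d-f(d),\dots,p-d$ are all blank.
\begin{enumerate}
\item The detour returns.
\item If the tape is blank from cell $p$ on, it takes at least $g(d)$ steps.
\end{enumerate}
\end{lemma}

These lemmas are proved in Sections~\ref{sec:prog2} and~\ref{sec:prog3}.

\subsection{Implementation Methods}

\begin{proof}[Proof of Theorem~\ref{thm:twoway}]
Let $T=BB(n)$, and define $g$ by~\eqref{eq:g}. The mirror image of a Busy Beaver is a Busy Beaver, so we may reflect $M$ whenever that is convenient.

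We begin with (b). Reflect $M$ so that the newly scanned cell is at the right edge of the visited region. Attach the detour of Lemma~\ref{lem:dense} to the transition executed at that moment. At that call the tape is blank from the head on, and $d>\log\log T$ by hypothesis. The call therefore takes at least $g(d)>f(T)$ steps.

We turn to (a). Let $\lambda$ and $\rho$ be the largest distances to the left and to the right of the starting cell at which $M$ scans. Reflect $M$ so that $\lambda\le\rho$. Then $\lambda<W$, where $W=W(j)$. Counting configurations gives $T\le n(2\rho+1)2^{2\rho+1}$. As before, this implies $T\le2^{2^\rho}$ for all large $n$, and so $g(\rho)>f(T)$.

Our machine first runs the $j$-state machine that attains $W$, and then passes control to $M$. Number the cells so that the landmark is in cell $0$ and $M$ starts on cell $W$. Since $\lambda<W$, the machine $M$ scans only positive cells and behaves just as it does on a blank tape. Its rightmost cell is $s=W+\rho$.

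\emph{Choosing the moment.} Put $h(0)=0$, and $h(x)=g(x)+B(x+3)$ for $x\ge1$. This function is nondecreasing. Let $\tau$ be the time at which $M$ first scans $s$. Call a cell $y$ with $W\le y\le s$ \emph{exposed} if, at time $\tau$, the $h(s-y)$ cells immediately to the left of $y$ are blank. The cell $s$ is exposed, since $h(0)=0$.

Let $y$ be the leftmost exposed cell, and let $t\le\tau$ be the last time up to $\tau$ at which $M$ scans $y$. Between times $t$ and $\tau$ the head never goes to the left of $y$. So at time $t$, the tape to the left of $y$ is the same as at time $\tau$. Also, at time $t$ the tape is blank from cell $s$ on.

We attach the detour of Lemma~\ref{lem:landmark} to the transition executed at time $t$. If $y=s$, we first modify the detour so that it moves $3B$ cells to the right before starting and $3B$ cells to the left after finishing. At every call the landmark lies to the left of the head. So every call returns, and the new machine halts.

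\emph{The call at time $t$ is slow.} We use the notation of Lemma~\ref{lem:landmark}, and put $z=p-\ell$. There are two cases.
\begin{itemize}
\item If $y<s$, then $p=y$ and $\gamma\ge h(s-y)\ge B(s-y+3)$. Thus $\gamma\ge3B$ and $p+\lfloor\gamma/B\rfloor-2>s$. Moreover $\ell>\gamma\ge s-y$, so $s-z=(s-y)+\ell\le2\ell$.
\item If $y=s$, then $p=s+3B$. Thus $\gamma\ge3B$, and the tape is blank from $p$ on. Moreover $s-z\le\ell$.
\end{itemize}
In both cases the second part of Lemma~\ref{lem:landmark} applies, and we have $z<y$ and $s-z\le2\ell$.

By the definition of $\ell$, the $h(2\ell)$ cells immediately to the left of $z$ are blank at time $t$, and hence at time $\tau$. Since $h(2\ell)\ge h(s-z)$, the cell $z$ would be exposed if $z\ge W$. But $y$ is the leftmost exposed cell, so $z<W$. Therefore
$$2\ell\ge s-z>s-W=\rho,$$
and the call takes at least $h(2\ell)\ge g(\rho)>f(T)$ steps.

The new machine consists of $j$ states for the landmark, the $n$ states of $M$, and one of two detours that depend only on $f$.
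\end{proof}

\section{Bubble Programs}\label{sec:bubble}

A \emph{bubble program} is an ordinary one-tape machine whose tape is a finite string $w$ between two brackets. We fix its work alphabet $\Lambda$ once and for all, with a few binary tracks. One track is for general computation and the others are for marks. Any computable function can be computed on one binary track, so the functions $f$, $g$ and $h$ affect only the program's states and not $\Lambda$.

We encode the letters of $\Lambda$ and the two brackets as distinct blocks of $B$ bits, with the code of the left bracket beginning $01$. This is the constant $B$ of Lemma~\ref{lem:landmark}. The \emph{bubble} $[w]$ occupies $B(|w|+2)$ consecutive cells of the real tape. We write the real tape as $x[w]y$, and we call $xy$ the \emph{outside string}.

Besides its ordinary steps, a program may use the following instructions. Here $\sigma\in\Lambda$ and $a\in\Gamma$.
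\begin{description}
\item[Open.] Replace $3B$ blank cells by a bubble with $|w|=1$. The program specifies whether these cells begin at the starting cell or end just before it. The instruction fails if they are not all blank.
\item[Grow right.] Replace $x[w]0^By$ by $x[w\sigma]y$, where $\sigma$ is empty on all tracks. This fails if the $B$ cells after the bubble are not all blank. \textbf{Grow left} is the mirror image, and is used only on two-way tapes.
\item[Shrink.] Replace $x[w\sigma]y$ by $x[w]0^By$.
\item[Step left.] Replace $xa[w]y$ by $x[w]ay$, and report whether $a$ is blank. This fails if the bubble begins at cell $0$ of a one-way tape. \textbf{Step right} is the inverse operation.
\item[Close.] Replace the bubble by blanks. The program specifies whether the head ends on the first of these cells or just after the last.
\end{description}
An instruction that fails changes nothing, and the program is told of the failure. While the bubble exists, each instruction ends with the program's head on the left bracket. A program can use a mark to find its place again.

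Steps do not alter the outside string. They change only the bubble's place in it. Opening and growing delete blanks from the outside string at the bubble's place, while shrinking and closing insert blanks there. This gives a simple rule: \emph{the tape is restored if all deleted blanks are put back at the places from which they were taken.}

\section{Compilation and Processing}\label{sec:compile}

\subsection{The Compiler}

\begin{lemma}\label{lem:compile}
For every bubble program there is a constant $c$ such that, for every $m\ge2$, the program can be executed by a one-tape, $m$-symbol machine with at most $c$ states and moves $L$ and $R$.
\end{lemma}

\begin{proof}
We may let the head stay in place, because such a move can be replaced by a move right and a move left, at the cost of doubling the number of states.

Inside the bubble, the machine reads and writes one $B$-bit block at a time. It keeps the current block, and its position within the block, in its finite control. It can thus perform the program's ordinary steps and find either bracket. The instructions Open, Grow, Shrink and Close need only these abilities and tests of at most $3B$ outside cells for being blank. A tested cell is rewritten unchanged.

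For Step left on a one-way tape, we first test for the end of the tape. Put the head on the first cell of the bubble, which holds $0$ and is followed by a $1$. Move left and then right, changing nothing. If there is a cell to the left of the bubble, the head now sees the $0$. Otherwise the first move was blocked, and the head sees the $1$.

If there is a cell to the left, we note whether its symbol $a$ is blank. We then exchange $a$ with each bit of the bubble in turn. To exchange $a$ with the bit $b$ on its right, we do the following.
\begin{enumerate}
\item Remember $b$ in the finite control, and write $0$ in the right cell.
\item While the left cell is nonzero, subtract $1$ from it and add $1$ to the right cell.
\item Write $b$ in the left cell.
\end{enumerate}
The machine sees the bits of the bubble in order as it does this, so it knows when $a$ has passed the right bracket. It then walks back to the left bracket. Step right is the mirror image, without the test for the end of the tape.

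The only operations ever applied to an outside symbol are to leave it alone, to test it for zero, and to add or subtract $1$. None of these requires the symbol to be held in the finite control. So the number of states does not depend on $m$.
\end{proof}

In the programs below, $C_g$ is a fixed machine that halts on every unary input $x$ and takes at least $g(x)$ steps. For example, it can compute $g(x)$ and then count down from it. A program runs such a computation inside $w$, and grows right whenever it needs another cell.

\subsection{Measuring the Distance to the Left End}\label{sec:prog1}

\begin{proof}[Proof of Lemma~\ref{lem:oneway}]
The program is as follows. If any Grow instruction fails, it jumps to stage 4.
\begin{enumerate}
\item Open a bubble beginning at cell $p$. If this fails, return at once.
\item Clear all marks. Step left repeatedly, marking the next cell of $w$ after each successful step, until a step fails or all cells of $w$ are marked. Then step right once for each mark, counting on another track. If no step failed, grow right and repeat this stage.
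\item Run $C_g$ on the number of marks.
\item Close, leaving the head on the first cell of the bubble.
\end{enumerate}
Exactly $p$ left steps are possible from the bubble's initial place. So stage 2 ends as soon as $|w|>p$, and it then leaves exactly $p$ marks. Stage 3 ends because $C_g$ halts. The program grows and closes only at the place where it opened. It therefore restores the tape and finishes on cell $p$, whether or not a Grow instruction fails.

If the tape is blank from $p$ on, then no Open or Grow instruction fails, and $C_g$ runs to completion on input $p$. Lemma~\ref{lem:compile} bounds the number of states independently of $m$.
\end{proof}

\subsection{Measuring from a Landmark}\label{sec:prog2}

\begin{proof}[Proof of Lemma~\ref{lem:landmark}]
The program first uses the blanks on its left to carry the bubble past the nearby data on its right.
\begin{enumerate}
\item Open a bubble ending just before cell $p$. If this fails, return at once. Otherwise, grow left until that fails. Let $R=|w|$, and mark the last cell of $w$.
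\item Step right $R$ times.
\item Compute $\ell$ by trying $1,2,3,\dots$ in turn, and checking the required cells of the original tape one by one. Grow right whenever more memory is needed. If that fails, jump to stage 4.
\item Shrink until $|w|=R$. Step left $R$ times. Close, leaving the head just after the bubble.
\end{enumerate}
Stage 1 ends because there is a $1$ to the left of $p$. The bubble opens exactly when $\gamma\ge3B$, and then $R=\lfloor\gamma/B\rfloor-2$.

We explain how stage 3 reads the original contents of a cell $p-i$, where $i\ge1$. If $i\le B(R+2)$, that cell was blank. Otherwise, its symbol now lies $R+i-B(R+2)$ places to the left of the bubble. The program writes this number in unary in $w$, makes that many left steps, notes the last report, and makes the same number of right steps. It does not grow during this walk.

Since $\ell$ exists, stage 3 ends. The blanks deleted in stage 3 all come from the place reached in stage 2, and Shrink puts them back there. The blanks deleted in stage 1 are put back at their own place by Close. So the program restores the tape and finishes on cell $p$.

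After stage 2, the part of the outside string to the right of the bubble is the original tape from cell $p+R$ on. If this part is blank, then no Grow instruction in stage 3 fails. That stage then checks all $h(2\ell)$ cells to the left of $p-\ell$, which takes at least $h(2\ell)$ steps.
\end{proof}

\subsection{Measuring to the First Long Gap}\label{sec:prog3}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Open a bubble beginning at cell $p$, and return at once if this fails. Compute $d$ by trying $1,2,3,\dots$ in turn. To read cell $p-i$, write $i$ in unary, step left $i$ times, and step back. Then run $C_g$ on $d$, and close, leaving the head on the first cell of the bubble. If a Grow instruction ever fails, close in the same way immediately.

The search for $d$ ends because the tape has finitely many $1$'s. The program grows and closes only at the place where it opened, so it returns. If the tape is blank from $p$ on, nothing fails, and $C_g$ runs to completion on input $d$.
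\end{proof}

\subsection{Cost Analysis}

The following table lists the number of additional states that suffice to exceed a computable function $f$ of the $n$-state Busy Beaver value, for large $n$.

\begin{center}
\begin{tabular}{||l l||}
\hline
Model & Additional states\\
\hline\hline
One-way, with $m^{k-1}\ge c$ & $1$\\
One-way, with $k$ tapes and $m$ symbols & $\lceil c/m^{k-1}\rceil$\\
One-way, with one tape and two symbols & $c$\\
\hline
Rad\'o's, under the hypothesis of Theorem~\ref{thm:twoway}(a) & $j+c$\\
Rad\'o's, under the hypothesis of Theorem~\ref{thm:twoway}(b) & $c$\\
Rad\'o's, unconditionally~\cite{bp,frontier} & $O(n/\log n)$\\
\hline
\end{tabular}
\end{center}

The constant $c$ is the size of a compiled detour, and it can be computed from a program for $f$. We have not worked out its numerical value. The same detour serves for every $n$. In Theorem~\ref{thm:main}, all we need to know about the Busy Beaver is which tape it uses most widely and which transition it executes on first reaching its farthest cell.

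\section{Future Work}

The main open problem is still Statement~\ref{conj} in Rad\'o's model, even with $n+1$ replaced by $n$ plus a constant. Our proofs show where the difficulty lies. In Theorem~\ref{thm:twoway}(a), the landmark is used only to guarantee that one stretch of blanks is finite. A detour that crosses such a stretch without a guarantee may be walking into the unused part of the tape, and then it never returns. Can a constant number of states always supply the guarantee in some other way? Our construction would also need a new idea to reach a single additional state on one tape, since there is then no idle head to serve as a register.

Two questions remain in the one-way model as well. Can one constant $c$ serve for all computable $f$ at once? And can a constant number of additional states \emph{print} a number larger than $BB_{k,m}(n)$? Our detours do write down such a number, but they must erase it, because they never learn which of their calls was the important one.

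\end{document}
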